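\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\bdy}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Stable subgroups of the handlebody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every genus at least three, a finitely generated subgroup of the handlebody group is stable exactly when it quasi-isometrically embeds in a hyperbolic graph built from disks and annuli. More generally, this graph detects all Morse quasi-geodesics. It follows that handlebody groups have the Morse local-to-global property, and that their stable subgroups are undistorted in the mapping class group.
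\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we characterize the stable subgroups of the handlebody group. Fix a handlebody $V$ of genus $g \geq 3$, with boundary $S$. The handlebody group $\calH < \Mod(S)$ consists of the mapping classes that extend over $V$. Stability, due to Durham and Taylor~\cite{DT}, is a form of quasi-convexity that makes sense in any finitely generated group. In $\Mod(S)$ the stable subgroups are the convex cocompact ones, and these are the subgroups that quasi-isometrically embed in the curve graph~\cite{DT, Ham, KL}. Chesser~\cite{Chesser} proved the corresponding theorem for the genus two handlebody group and its disk graph. She also showed that this statement is false in higher genus.

The remedy is to take annuli into account. An \emph{annular pair} is a pair of non-isotopic curves that bound an incompressible annulus in $V$. Let $\calE$ be the graph whose vertices are the meridians, two being adjacent if they are disjoint or if both are disjoint from some annular pair. This graph is Gromov hyperbolic (Proposition~\ref{Prop:Hyp}). We prove:

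\begin{theorem}\label{Thm:Stable}
A finitely generated subgroup of $\calH$ is stable if and only if its orbit maps to $\calE$ are quasi-isometric embeddings.
\end{theorem}

This follows from a statement about individual paths.

\begin{theorem}\label{Thm:Morse}
An edge path in the Cayley graph of $\calH$ is a Morse quasi-geodesic if and only if its image in $\calE$ is a parameterized quasi-geodesic. The constants on either side determine those on the other.
\end{theorem}

\subsection*{Applications}
The first application is to the Morse local-to-global property of Russell, Spriano and Tran~\cite{RST}.

\begin{corollary}\label{Cor:Local}
The handlebody group has the Morse local-to-global property.
\end{corollary}

The second contrasts with the exponential distortion of $\calH$ in $\Mod(S)$, found by Hamenst\"adt and Hensel~\cite{HH1}.

\begin{corollary}\label{Cor:Undistorted}
Every stable subgroup of $\calH$ is undistorted in $\Mod(S)$. A purely pseudo-Anosov subgroup of $\calH$ is stable in $\calH$ if and only if it is convex cocompact.
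\end{corollary}

That convex cocompact subgroups of $\calH$ are stable is due to Aougab, Durham and Taylor~\cite{ADT}.

\subsection*{Earlier work and the method}
Chesser's proof shows that the genus two group is hierarchically hyperbolic and then applies~\cite{ABD}. This route is closed when $g \geq 3$, because the Dehn function is exponential~\cite{HH2}. The recent preprint~\cite{AH}, addressing problems from~\cite{AHHW}, describes the generalized loxodromic elements of $\calH$. It also constructs a largest acylindrical action, again by adding edges to the disk graph. We do not use those results. Acylindricity supplies Morse quasi-geodesics~\cite{Sisto}, and our proof of the ``if'' direction of Theorem~\ref{Thm:Morse} is of that kind. It does not show that every Morse quasi-geodesic has been found. That is the main task here.

There are two ingredients. The first is an upper bound for word length in $\calH$ (Sections~\ref{Sec:Paths} and~\ref{Sec:Near}): a meridian assembled from boundedly many arcs of two others can be reached at linear cost. As in Hensel's proof that meridian stabilizers are undistorted~\cite{Hensel}, we surger an entire path of disk systems at once. The second is an induction on subsurfaces (Sections~\ref{Sec:Bundles} and~\ref{Sec:Reduction}). It uses the notion of a \emph{hole}, and the construction of $I$--bundles from pairs of disks, both due to Masur and Schleimer~\cite{MS}.

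The difficulty is that a subsurface may fail to be a hole only because of a disk that is very far away in the group. Such a disk gives a shortcut in $\calE$ but no useful path in $\calH$. In Section~\ref{Sec:Progress} we deal with this by passing to a smaller subsurface and a smaller scale at the same time.

\section{Background on complexes}

All constants may depend on $g$. We write $r \lesssim s$ if $r \leq Cs + C$ for some constant $C$.

\subsection{Curves and projections}
Curves are essential and simple. Unless we say otherwise they are realized as geodesics in a hyperbolic metric on $S$. Their lifts to $\HH^2$ are called \emph{lines}.

A \emph{domain} is $S$, or a component of the complement of a multicurve other than a pair of pants, or the annulus about a curve. A domain of genus $h$ with $b$ boundary components has complexity $\xi = 3h - 3 + b$. For an annulus $Y$ we instead set $\xi(Y) = 0$, and $\bdy Y$ denotes the core. A curve \emph{cuts} $Y$ if it crosses $\bdy Y$ or is non-peripheral in $Y$. Otherwise it \emph{misses} $Y$. A multicurve cuts $Y$ if some component does. We write $\pi_Y$ for projection to the hyperbolic graph $\calC(Y)$, and $d_Y$ for projection distance~\cite{MM1, MM2}.

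Fix a marking $\mu_0$ and identify $x \in \Mod(S)$ with $x\mu_0$. A multicurve is \emph{short} at a marking if their intersection number is bounded by a constant. We use the following facts~\cite{MM2, CR, BM}.

\begin{theorem}\label{Thm:MM}
There is a constant $M_0$ so that the following hold.
\begin{enumerate}
\item Disjoint curves that cut $Y$ have $d_Y \leq 3$. A bound on $\iota(\alpha, \beta)$ is equivalent to a bound on $d_Y(\alpha, \beta)$ over all $Y$ cut by both curves.
\item Suppose that $Y$ is properly nested in $Z$ and $d_Y(\alpha, \beta) \geq M_0$. Then any geodesic from $\pi_Z(\alpha)$ to $\pi_Z(\beta)$ has a vertex missing $Y$. For fixed $\alpha$ and $\beta$, only finitely many $Y$ have $d_Y(\alpha, \beta) \geq M_0$.
\item For any sufficiently large threshold, $d_{\Mod}(x,y)$ is coarsely equal to the sum of those $d_Y(x,y)$ that exceed the threshold.
\item For any marking $y$ and multicurve $Z$ there is a marking $\nu_y(Z)$ at which $Z$ is short, with $d_Y(y, \nu_y(Z))$ bounded for all $Y$ missed by $Z$. Stabilizers of multicurves are undistorted in $\Mod(S)$. \qed
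\end{enumerate}
\end{theorem}

\subsection{Handlebodies}
A \emph{meridian} is a curve that bounds a disk in $V$. We use the same letter for the curve and the disk. The disk graph $\calD$ has the meridians as vertices and edges given by disjointness. An annular pair $a = c \cup c'$ gives an element $t_a = T_c T_{c'}^{-1}$ of infinite order in $\calH$.

\begin{definition}
A non-annular domain is a \emph{hole} if it is cut by every meridian and by every annular pair.
\end{definition}

Thus our holes are among the holes for $\calD$ in the sense of~\cite{MS}. By Theorem~\ref{Thm:MM}(1), projection from $\calE$ to a hole is uniformly coarsely Lipschitz.

Let $d$ be a word metric on $\calH$. Choose one meridian from each of the finitely many $\calH$--orbits, and let $D_0$ be one of these. The orbit map is $x \mapsto xD_0$. For a meridian $F$, let $P(F)$ be the set of $x \in \calH$ so that $x^{-1}F$ is a chosen meridian. This is a coset of a meridian stabilizer. If $F$ is short at $x \in \calH$ then $x$ is a bounded distance from $P(F)$.

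\begin{theorem}[\cite{Hensel}]\label{Thm:Hensel}
The stabilizer of a meridian is undistorted in $\calH$. \qed
\end{theorem}

A \emph{disk system} is a multicurve of meridians with planar complementary components. Equivalently, its components span a subspace of rank $g$ in $H_1(S)$. Let $\calG$ be the graph of disk systems, with an edge when two systems do not cross. Surgery shows that $\calG$ is connected~\cite{HH1}. Fix a vertex $Z_*$.

A mapping class taking one disk system to another lies in $\calH$. So any marking with a short disk system is a bounded distance from $\calH$. Also, points of $\calH$ that are boundedly close in $\Mod(S)$ are boundedly close in $\calH$.

\subsection{Waves}
Let $\widetilde{S}$ be the boundary of the universal cover of $V$. This is a planar surface. Suppose that $Z \subset S$ is a disjoint union of simple loops, each null-homotopic in $V$. Here the loops need not be geodesic or essential. Each lift of one of them separates $\widetilde{S}$. Two such collections are \emph{compatible} if any two of their components are equal or disjoint.

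Suppose that $J \subset S$ is a simple arc or curve transverse to $Z$. A \emph{wave} for $Z$ in $J$ is an arc in the preimage of $J$ in $\widetilde{S}$ with both endpoints on a single lift of a component of $Z$. Since lifts separate, we have:

\begin{lemma}\label{Lem:Wave}
Suppose that $Z$ and $Z'$ are compatible, and possibly equal. If the interior of a wave for $Z$ meets a lift of $Z'$ then the wave properly contains a wave for $Z'$. \qed
\end{lemma}

Suppose that the interior of a wave $w$ meets no lift of $Z$. Then $w$ projects to an embedded arc, with both ends on one side of a component $D$. To \emph{surger} $Z$ along $w$, replace $D$ by the two curves on that side in the boundary of a thin neighborhood of $D \cup w$. The new curves are null-homotopic in $V$, and the span in homology does not shrink. There are two fewer crossings with $J$. Compatibility with $Z'$ is preserved if $Z'$ avoids the interior of $w$.

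\section{Background on coarse geometry}

\subsection{Morse geodesics}
An edge path is \emph{$M$--Morse} if every $\lambda$--quasi-geodesic joining two of its points lies within $M(\lambda)$ of the subpath they bound. A finitely generated subgroup is \emph{stable} if it is undistorted and, for some $M$, any two of its points are joined by an $M$--Morse geodesic.

We recall some standard facts; see~\cite{Cordes}. A geodesic with the same endpoints as a Morse quasi-geodesic is Morse. Suppose that a geodesic $Q$ has endpoints within $K$ of an $M$--Morse geodesic $\gamma$. Then $Q$ is Morse, and $d(Q(r), \gamma(s \pm r))$ is bounded for a suitable $s$ and sign. The constants depend only on $M$ and $K$. After we delete end segments of $Q$, of length depending on $M$ and $K$, the fellow-traveling constant depends only on $M$.

\subsection{A weighted metric}

\begin{lemma}\label{Lem:Weight}
For every $M$ there is a positive non-increasing function $\phi$ on $[0,\infty)$, tending to zero, with the following property. Suppose that $\gamma$ is an $M$--Morse geodesic. Give each edge at distance $r$ from $\gamma$ the length $\phi(r)$, and let $\delta = \delta_\gamma$ be the resulting metric on $\calH$. Then $\delta(\gamma(s), \gamma(t)) \geq |s - t|$.
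\end{lemma}

\begin{proof}
By~\cite[Theorem~1.4]{ACGH} there is a sublinear function $\kappa \geq 2$, depending only on $M$, with the following property. If $d(u,v) \leq d(u, \gamma) = r$ then the closest point projections of $u$ and $v$ to $\gamma$ have joint diameter at most $\kappa(r)$. Set $h(r) = \max\{1, \lfloor r/2 \rfloor\}$ and
\[
\phi(r') = \sup \{ \kappa(r)/h(r) \mid r \in \mathbb{Z}_{\geq 0},\ 2r + 1 \geq r' \}.
\]
Cut any edge path from $\gamma(s)$ to $\gamma(t)$ into pieces, so that a piece starting at distance $r$ from $\gamma$ has $h(r)$ edges. Such a piece has $\delta$--length at least $\kappa(r)$, and it moves the projection by at most $\kappa(r)$.
\end{proof}

\begin{lemma}\label{Lem:Coset}
For every $M$ and $\epsilon > 0$ there is a constant $C$ so that $\delta(u,v) \leq \epsilon \, d(u,v) + C$ for every meridian $F$ and all $u, v \in P(F)$.
\end{lemma}

\begin{proof}
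For each $K$, the points of $\gamma$ within $K$ of $P(F)$ form a set of diameter bounded in terms of $M$ and $K$. If not, Theorem~\ref{Thm:Hensel} and a limiting argument give a bi-infinite Morse quasi-geodesic in a meridian stabilizer. That group has a central Dehn twist and is not virtually cyclic, so it has no such quasi-geodesic~\cite{DS, DMS}.

Now join $u$ to $v$ by a uniform quasi-geodesic lying near $P(F)$. Boundedly many of its edges are within $K$ of $\gamma$. The others have weight at most $\phi(K)$. Take $K$ large.
\end{proof}

\subsection{Sequences}\label{Sec:Sequences}
Several proofs are by contradiction and involve sequences. Fix a non-principal ultrafilter $\omega$. When we \emph{work with sequences}, each curve, domain, group element or number stands for a sequence of such. Equalities and other assertions are meant to hold for $\omega$--almost every index. A number is \emph{finite} if it is $\omega$--almost surely bounded, and \emph{infinite} otherwise. The symbols $O(L)$ and $o(L)$ refer to $\omega$--limits. Constants do not depend on the index. Note that a quantity which is finite for every choice of domain is bounded uniformly over all domains.

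\section{Polygons}

\begin{definition}
Fix curves $F$ and $F'$. A \emph{$k$--gon} is an embedded arc or loop, in a thin neighborhood of $F \cup F'$, made of at most $k$ arcs. Each of these arcs runs parallel to a subarc of $F$ or of $F'$, or is very short. A \emph{bicorn} is a curve made of one subarc of $F$ and one of $F'$.
\end{definition}

We may always take the neighborhood as thin as we like. Bicorns are studied in~\cite{PS}. The following is the usual disk surgery; see~\cite{MM3}.

\begin{lemma}\label{Lem:Bicorn}
Any meridians $F$ and $F'$ are joined in $\calD$ by a path, of length at most $\iota(F,F') + 1$, whose interior vertices are bicorns.
\end{lemma}

\begin{proof}
Arrange that the disks meet only in arcs. Surger $F$ along an outermost half-disk of $F'$. At each later stage the current disk is a union of half-disks $B \subset F$ and $B' \subset F'$. Among the remaining arcs of $B \cap F'$, choose one that is outermost in $F'$ on the side away from $B'$. Surger along it, keeping the half that does not contain $B'$. The result is essential because the curves have no bigons.
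\end{proof}

We next control the projections of polygons.

\begin{lemma}\label{Lem:Contract}
Fix $k$. Suppose that $Y$ is non-annular. Suppose that each of $\eta$ and $\eta'$ is a component of the intersection of $Y$ with a curve cutting $Y$. Suppose that $b \subset Y$ is an essential embedded arc or non-peripheral curve made of $k$ arcs, each disjoint from $\eta$ or from $\eta'$. Then $d_Y(\eta, b) \lesssim d_Y(\eta, \eta')$.
\end{lemma}

\begin{proof}
Choose $\eta = \eta_0, \eta_1, \ldots, \eta_m = \eta'$, with $m \lesssim d_Y(\eta, \eta')$, so that the intermediate terms are closed geodesics and consecutive terms cross at most twice. We may assume that $b$ meets $\eta$. Take the union of those arcs of $b$ that are disjoint from $\eta$, and collapse each of its components to a point. This can be done by a map of $Y$ homotopic to the identity.

The image of $\eta_j$ is an embedded graph $\Gamma_j$ with boundedly many vertices. After discarding trivial loops and parallel edges it has boundedly many edges, and so is one of finitely many graphs up to homeomorphism of $Y$. It still carries $\eta_j$ up to homotopy. Hence some essential simple arc or non-peripheral simple curve $\zeta_j$ is homotopic to an edge path of bounded length in $\Gamma_j$. We take $\zeta_0 = \eta$.

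Away from the vertices, $\Gamma_j$ and $\Gamma_{j+1}$ cross at most twice, and $\Gamma_m$ does not meet the image of $b$. So $\iota(\zeta_j, \zeta_{j+1})$ and $\iota(\zeta_m, b)$ are bounded.
\end{proof}

\begin{lemma}\label{Lem:Hull}
Fix $k$. Suppose that the curve $B$ is a $k$--gon in $F$ and $F'$, and that $B$ cuts $Y$. Then one of $F$ and $F'$, say $F$, cuts $Y$. Furthermore $d_Y(F, B) \lesssim d_Y(F, F')$, where the right side is taken to be zero if $F'$ misses $Y$.
\end{lemma}

\begin{proof}
The first statement is clear. Lift the polygon to a periodic path $\widetilde{B}$ in $\HH^2$. Consider two lines of $\bdy Y$ crossed consecutively by its axis. The first visits of $\widetilde{B}$ to these lines are at most one period apart.

Suppose that $Y$ is non-annular. Let $b$ be a component of the intersection of $Y$ with the geodesic representative of $B$, and let $\widetilde{Y} \subset \HH^2$ be the corresponding convex lift of $Y$. Then $b$ is represented by at most $k+1$ consecutive arcs of $\widetilde{B}$. These meet $\widetilde{Y}$ in at most $k+1$ components. Since $B$ is embedded, each excursion outside of $\widetilde{Y}$ is disjoint from its translates. So it is homotopic to a path going less than once around a component of $\bdy Y$. It follows that one of the components projects to an essential arc or non-peripheral curve $b_0 \subset Y$, and that $\iota(b, b_0)$ is bounded. If $F'$ misses $Y$ then $b_0$ meets each component of $F \cap Y$ boundedly often. Otherwise apply Lemma~\ref{Lem:Contract} to $b_0$.

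Suppose that $Y$ is the annulus about $c$. The statement does not depend on the metric, so we choose one in which $F$ has bounded twisting about $c$. Project orthogonally to a line $\widetilde{c}$ crossed by the axis, and measure length in periods of $c$. A line that is disjoint from $\widetilde{c}$ has projection of length at most one. So each arc of $\widetilde{B}$ has projection of length $\lesssim d_Y(F,F')$. At most $2k+1$ arcs lead from the previous line of $c$ crossed by the axis to the next one. Thus the twisting of $B$ is $\lesssim d_Y(F,F')$.
\end{proof}

\begin{lemma}\label{Lem:Short}
There is a constant $M_1$ with the following property. Suppose that $B$ is a bicorn in $F$ and $F'$, and that all three cut $Y$. If $d_Y(B,F)$ and $d_Y(B,F')$ are at least $M_1$ then $\iota(B, \bdy Y) \leq 4$.
\end{lemma}

\begin{proof}
Assign each line of $\bdy Y$ crossed by the axis of $\widetilde{B}$ to the first arc of $\widetilde{B}$ meeting it. This assignment is periodic and monotone, and there are two arcs per period. Suppose that $\iota(B, \bdy Y) > 4$. If $Y$ is non-annular then the two lines at the ends of some arc of $B \cap Y$ are assigned together. So $B$ shares that arc, up to isotopy, with $F$ or $F'$. If $Y$ is an annulus then three consecutive lines are assigned together. So the twisting of $B$ about the middle one agrees, up to bounded error, with that of $F$ or $F'$.
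\end{proof}

\section{Hyperbolicity}

We need the following result of Masur and Schleimer.

\begin{theorem}[{\cite[Sections~19 and~20]{MS}}]\label{Thm:MS}
The graph $\calD$ is hyperbolic. Any meridians $D$ and $E$ with $d_\calD(D,E) > 2$ are joined by a path in $\calD$ so that
\begin{itemize}
\item each vertex is a $4$--gon in $D$ and $E$,
\item the projection to each hole is a uniform unparameterized quasi-geodesic, and
\item the path is a uniformly bounded Hausdorff distance from a geodesic. \qed
\end{itemize}
\end{theorem}

These \emph{surgery paths} are the nested curve replacements of~\cite{MM3}. The second property rests on~\cite{MMS}. It is shown in~\cite{MS} that triangles of such paths are slim, and the third property then follows from~\cite[Proposition~3.1]{Bowditch14}.

\begin{proposition}\label{Prop:Hyp}
The graph $\calE$ is hyperbolic. Surgery paths are a uniformly bounded Hausdorff distance from geodesics in $\calE$.
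\end{proposition}

\begin{proof}
Fix an annular pair $a = \bdy A$, and let $\calD(a)$ be the set of meridians disjoint from $a$. We define a retraction $r \colon \calD \to \calD(a)$. If $D$ crosses $a$, choose a half-disk of $D$ that is outermost with respect to $A$, and let $w$ be its arc in $S$. If its other arc is essential in $A$, let $r(D)$ be the band sum of the two curves of $a$ along $w$. This is essential because they are not isotopic. Otherwise the half-disk and a half-disk of $A$ form a disk $r(D)$. This is essential because there are no bigons.

In both cases $r(D)$ is a boundary component of a neighborhood of $a \cup w$. So the images of disjoint meridians meet at most four times. By Lemma~\ref{Lem:Bicorn} the retraction is $5$--Lipschitz. Thus $\calD(a)$ is uniformly quasi-convex in $\calD$.

It follows that if two meridians are adjacent in $\calE$ then any $\calD$--geodesic between them has bounded diameter in $\calE$. By Kapovich and Rafi~\cite[Proposition~2.5]{KR}, this implies that $\calE$ is hyperbolic and that $\calD$--geodesics are uniformly Hausdorff close to $\calE$--geodesics.
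\end{proof}

\section{Paths in the handlebody group}\label{Sec:Paths}

Here we turn paths of disk systems into paths in $\calH$.

\begin{theorem}\label{Thm:Lift}
Suppose that $y, z \in \calH$ and that $B$ is a multicurve of meridians. Suppose that
\begin{itemize}
\item $d_Y(y,B) \lesssim d_Y(y,z)$ for every domain $Y$ cut by $B$, and
\item $B$ is compatible with a disk system at distance $n$ from $yZ_*$ in $\calG$.
\end{itemize}
Then $B$ is short at some $y' \in \calH$ with $d(y,y') \lesssim n + d_{\Mod}(y,z)$.
\end{theorem}

\begin{proof}
Fix once and for all a curve $\beta_0$ that crosses every meridian~\cite{Hempel}, and set $\beta = y\beta_0$. Let $yZ_* = Z_0, \ldots, Z_n$ be the given path, and set $Z_{n+1} = B$. All waves in this proof lie in $\beta$.

\begin{claim}
We may assume that, for $0 \leq j \leq n$, every wave for $Z_j$ contains a wave for $Z_{j+1}$. The system $Z_0$ may change, but it remains short at $y$.
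\end{claim}

Call a wave for $Z_j$, with $j \leq n$, \emph{bad} if it contains no wave for $Z_{j+1}$. Choose a bad wave $w$, say for $Z_j$, that is minimal under inclusion among all bad waves. By Lemma~\ref{Lem:Wave} its interior avoids $Z_{j+1}$ and $Z_j$. It also avoids $Z_{j-1}$, since a wave for $Z_{j-1}$ properly inside $w$ would be bad. Surger $Z_j$ along $w$ and tighten. We still have a path, and $\iota(Z_j, \beta)$ has decreased. So this process ends. Only boundedly many surgeries are performed on $Z_0$, and so $y^{-1}Z_0$ stays in a fixed finite set. This proves the claim.

Now lift a wave for $Z_j$ to $\HH^2$, so that it joins lines $\ell$ and $\ell'$. The lines of $Z_{j+1}$ do not cross these. By induction, for every $k > j$ some line of $Z_k$ meets the wave and lies in the closed strip between $\ell$ and $\ell'$. We call this line \emph{trapped}.

\begin{claim}
Suppose that $Y$ is missed by some disk system, that $Z_j$ cuts $Y$, and that $k > j$. If $Z_k$ misses $Y$ then $d_Y(y, Z_j)$ is bounded. Otherwise $d_Y(y, Z_j) \lesssim d_Y(y, Z_k)$.
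\end{claim}

Every loop in $Y$ is null-homotopic in $V$. In particular $\beta$ cuts $Y$.

Suppose that $Y$ is an annulus, with deck translation $h$, and that $d_Y(\beta, Z_j)$ is large. Then a line of $\beta$ crosses $\ell$ and $h\ell$, for some line $\ell$ of $Z_j$ crossing the axis of $h$. The segment between them gives a wave. The trapped line shows that $Z_k$ cuts $Y$ and that $d_Y(Z_j, Z_k)$ is bounded.

Suppose that $Y$ is non-annular. Let $\alpha$ and $\eta$ be components of $Z_j \cap Y$ and $\beta \cap Y$. Since $Y$ lifts homeomorphically to $\widetilde{S}$, any subarc of $\eta$ with both ends on $\alpha$ gives a wave. So if $Z_k$ misses $Y$ then $\alpha$ meets $\eta$ at most once. Assume then that $Z_k$ cuts $Y$ and does not contain $\alpha$.

Since $\alpha$ and $\eta$ form no bigons, an Euler characteristic count bounds the total number of sides of those regions of $Y - (\alpha \cup \eta)$ that are not rectangles with alternating sides. Glued along their $\eta$--sides, the rectangles form boundedly many strips. A trapped arc of $Z_k$ runs the full length of each strip. Orient $\alpha$. Wherever it has a strip on its left, push it into that strip until it runs parallel to the trapped arc. The result is embedded, and the rest of it crosses $\eta$ boundedly often. So Lemma~\ref{Lem:Contract} applies, with $\eta'$ a component of $Z_k \cap Y$. This proves the claim.

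Write $\nu = \nu_y$ and consider the markings
\[
\nu(Z_0),\ \nu(Z_0 \cup Z_1),\ \nu(Z_1),\ \ldots,\ \nu(Z_n),\ \nu(Z_n \cup B).
\]
The first is boundedly close to $y$. Up to bounded error, $\nu(Z_j \cup Z_{j+1})$ and $\nu(Z_{j+1})$ differ only in domains $Y$ cut by $Z_j$ and missed by $Z_{j+1}$, and there by $d_Y(y, Z_j)$. By the second claim they are boundedly close.

Likewise $\nu(Z_j)$ and $\nu(Z_j \cup Z_{j+1})$ differ only in domains $Y$ missed by $Z_j$ and cut by $Z_{j+1}$, and there by $d_Y(y, Z_{j+1})$. By the second claim this is bounded unless $j$ is the last index for which $Z_j$ misses $Y$. In that case it is $\lesssim d_Y(y,B) \lesssim d_Y(y,z)$. So, with a large threshold, each domain contributes to the distance formula for at most one $j$. Thus the distances between consecutive markings have sum $\lesssim n + d_{\Mod}(y,z)$.

Consecutive markings share a short disk system. By Theorem~\ref{Thm:MM}(4) they are joined by a path of comparable length along which that system stays short. The concatenated path stays boundedly close to $\calH$, and the theorem follows.
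\end{proof}

\begin{corollary}\label{Cor:Lift}
For $y, z \in \calH$ we have $d(y,z) \lesssim d_\calG(yZ_*, zZ_*) + d_{\Mod}(y,z)$.
\end{corollary}

\begin{proof}
Take $B = zZ_*$. Then travel from $y'$ to $z$ using the stabilizer of $B$, which lies in $\calH$ and is undistorted in $\Mod(S)$.
\end{proof}

\section{Paths for polygons}\label{Sec:Near}

\begin{definition}
An annular pair is \emph{$k$--gonal} in $F$ and $F'$ if its curves are disjoint $k$--gons, and their band sum along some $k$--gon arc is a meridian.
\end{definition}

\begin{theorem}\label{Thm:Near}
Fix $k$. Suppose that $q \in P(F)$ and $q' \in P(F')$. Set $n = d(q,q')$.
\begin{enumerate}
\item If a meridian $B$ is a $k$--gon in $F$ and $F'$ then $d(q, P(B)) \lesssim n$.
\item If $F$ and $F'$ are disjoint then both are short at some $y \in \calH$ with $d(q,y) \lesssim n$.
\item If an annular pair $a$ is $k$--gonal in $F$ and $F'$ then $d(q, t_a q) \lesssim n$.
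\end{enumerate}
\end{theorem}

In the proof we work with actual loops, not isotopy classes. A \emph{chain} is a sequence of collections of loops, consecutive ones being compatible, each of which tightens to a disk system. The device in part (3), of moving a point past fixed representatives, is borrowed from~\cite{LMS}.

\begin{proof}
Choose a chain of geodesic disk systems $X_0, \ldots, X_m$, with $m \lesssim n$, so that $F \subset X_0$, $F' \subset X_m$, and $X_0$ is short at $q$. Any $k$--gon can be cut into boundedly many closed arcs, each disjoint from $X_0$ or from $X_m$.

Suppose that the meridian $B$ is a $k$--gon. Remove from $B$ a tiny open arc, the \emph{gap}, whose closure meets no $X_i$. Let $J$ be what remains.

\begin{claim}
There is a chain $Y_0, \ldots, Y_m$ disjoint from $B$, with $Y_i$ in a thin neighborhood of $X_i \cup J$, and with $d_\calG(qZ_*, Y_0) \lesssim n$.
\end{claim}

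Write $J = J_1 \cdots J_r$, with $r$ bounded, where $J_i$ is disjoint from $X_{e(i)}$ and $e(i) \in \{0, m\}$. We define homeomorphisms $h_i$, isotopic to the identity, so that $h_i$ fixes $J_{i+1} \cdots J_r$ pointwise and $h_i(X_{e(i)})$ is disjoint from $J_1 \cdots J_i$. Let $h_1$ be the identity. Given $h_i$, note that $h_i(X_{e(i+1)})$ avoids $J_{i+1}$, and hence also a small terminal subarc of $J_i$. Choose $f$ to stretch this subarc over all of $J_1 \cdots J_i$, while fixing $J_{i+1} \cdots J_r$ pointwise. Take $f$ to be supported in a disk disjoint from $h_i(X_{e(i)})$. Set $h_{i+1} = f h_i$.

The images of our chain under $h_i$ and $h_{i+1}$ have the member $h_i(X_{e(i)})$ in common. So the original chain extends to one of length $\lesssim n$ whose last member is disjoint from $J$ and is isotopic to $X_0$ or $X_m$. We may take all members transverse to $J$.

Among all waves in $J$, for all members, choose one that is minimal under inclusion. Surger that member along it. By Lemma~\ref{Lem:Wave} we still have a chain. Repeat until no waves remain. The last member never changes. Let $Y_i$ be what has become of $X_i$. It does not meet the gap. A lift of $B$ is a closed loop, so it crosses each lift of a component of $Y_i$ an even number of times. As there are no waves, $Y_i$ is disjoint from $B$. This proves the claim.

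By Lemma~\ref{Lem:Hull} we have $d_Y(q,B) \lesssim d_Y(q,q')$ for every $Y$ cut by $B$. So Theorem~\ref{Thm:Lift} gives (1).

For (2), apply the claim to a parallel copy of $F'$. The curve $F$ is never surgered, so it lies in $Y_0$. Now apply Theorem~\ref{Thm:Lift} to $F \cup F'$.

For (3), write $a = c \cup c'$. Apply the claim to the band sum $B$, placing the gap alongside $c$. Cut $S$ along $B$, and cap the side facing $a$ by a disk with a marked point $p$. Now $c$ and $c'$ bound an annulus containing $p$. Let $\lambda$ be the loop that runs from $p$ through the gap to $c$, once around $c$, and back. Pushing $p$ along $\lambda$ gives $t_a^{\pm 1}$. The surgeries created no new crossings with $c$. So $\lambda$ consists of boundedly many paths, each disjoint from $Y_0$ or from $Y_m$.

Move $p$ along $\lambda$. During each of these paths, use the member of the chain that avoids it. At each breakpoint, run through the chain to reach the next member needed. This gives a chain of length $\lesssim n$, up to isotopy in the marked surface, from $Y_0$ to its image under the push. Remove the marked disk and reglue along $B$. Each loop has changed only by slides over $B$. So, after adding $B$, each member is a disk system. Thus $t_a$ moves $Y_0 \cup B$, and hence $qZ_*$, a distance $\lesssim n$ in $\calG$.

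Finally, Lemma~\ref{Lem:Hull} and the distance formula give $d_{\Mod}(q, \nu_q(a)) \lesssim n$. The twist $t_a$ moves $\nu_q(a)$ a bounded distance. So $d_{\Mod}(q, t_a q) \lesssim n$, and Corollary~\ref{Cor:Lift} gives (3).
\end{proof}

\section{Holes and $I$--bundles}\label{Sec:Bundles}

In this section we work with sequences, as in Section~\ref{Sec:Sequences}. A \emph{polygon} is a $k$--gon with $k$ finite, and \emph{polygonal} has the corresponding meaning.

Fix a finite set $\sigma$ of curves, not necessarily disjoint. Suppose that $F$ and $F'$ are meridians crossing $\sigma$. Perturb to remove triple points, and choose disks that meet only in arcs. A \emph{side} is a component of $\bdy F - \sigma$ or of $\bdy F' - \sigma$. The pair is \emph{clean} if no arc of $F \cap F'$ has both endpoints on one side.

Suppose that some arc has both endpoints on a side of $F$. Surgery along an outermost such arc splits $F'$ into bicorn meridians $B_1$ and $B_2$ with
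\begin{equation}\label{Eqn:Split}
\iota(B_1, \sigma) + \iota(B_2, \sigma) \leq \iota(F', \sigma).
\end{equation}
The same holds if $F$ is disjoint from $\sigma$ and crosses $F'$.

\subsection{Building the bundle}
The construction in the next proof is adapted from~\cite[Section~12]{MS}. We make no assumption of incompressibility, and we keep track of polygons.

\begin{lemma}\label{Lem:Bundle}
Suppose that $F$ and $F'$ form a clean pair, that both have finite intersection with $\sigma$, and that $\iota(F,F')$ is infinite. Then one of the following holds.
\begin{enumerate}
\item Some polygon is a meridian, is disjoint from $\sigma$, and has finite intersection with $F$ and $F'$.
\item There is a polygonal annular pair $a$ disjoint from $\sigma$. Also, there are polygons $G$ and $G'$ which are meridians disjoint from $a$, with $\iota(F,G)$ and $\iota(F',G')$ finite.
\item The set $\sigma$ is a multicurve. Each component of $S - \sigma$ contains a hole whose boundary has finite intersection with $F$ and $F'$.
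\end{enumerate}
\end{lemma}

\begin{proof}
Sort the arcs of $F \cap F'$ by the pair of sides of $F$ that they join. There are finitely many families, and each is contained in a rectangle of $F$, fibered by intervals. Do the same in $F'$. These rectangles meet along fibers. So a regular neighborhood of their union is an $I$--bundle $T$. Its horizontal boundary is a neighborhood of a graph $\Theta \subset S - \sigma$. This graph is a union of finitely many segments of $F$ and $F'$, and it contains all of their crossings. The disks meet the vertical boundary of $T$ in finitely many fibers. Let $\theta$ be the involution exchanging the ends of the fibers. Since $V$ is orientable, $\theta$ reverses the orientation of $S$.

Choose a component $\Theta_0$ of $\Theta$ with infinitely many crossings. Let $N$ be its neighborhood in $S$, and let $T_0$ be the component of $T$ containing it. Two of its segments cross twice, so $\Theta_0$ does not lie in a disk of $S$. The same is true of $\theta\Theta_0$.

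\begin{claim}
Every essential boundary curve of $N$, or of $\theta N$, is a polygon.
\end{claim}

Suppose that $\Theta_0$ has $m$ segments and $v$ crossings. Then $\chi(N) = m - v$, and the regions of $S - N$ have $4v$ corners at the crossings. Define the index of a region to be its Euler characteristic minus a quarter of its number of corners. The indices sum to $\chi(S) - m$. There are no bigons, so a region of positive index must border a free end of a segment. There are at most $2m$ of these. Thus the regions that are not disks have finitely many corners in total. The same argument applies to $\theta N$, and the claim is proved.

Let $A$ be a vertical boundary annulus of $T_0$, with $\bdy A = b \cup \theta b$. If either curve is a meridian then (1) holds. So assume, for each such $A$, that both curves are inessential in $S$ or that both are non-trivial in $V$.

Suppose that $a = b \cup \theta b$ is an annular pair. If $F$ is disjoint from $A$, take $G = F$. Otherwise let $G$ be the band sum given by a half-disk of $F$ that is outermost with respect to $A$. Define $G'$ in the same way. To see that $a$ is polygonal, take an outermost half-disk of $F - T_0$. It is attached to $T_0$ along a fiber. If that fiber is not in $A$, join it to $A$ by the vertical rectangle over an embedded arc of the base following finitely many segments. In either case we obtain a boundary compression of $A$ that meets $S$ in a polygon. So (2) holds.

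We may now assume that every essential $b$ is isotopic to $\theta b$. Add the complementary disks to $N$ and to $\theta N$. This gives essential subsurfaces $\Sigma$ and $\Sigma'$, equal or disjoint, and both disjoint from $\sigma$. As $V$ is irreducible, we may add balls to $T_0$ to obtain an $I$--bundle $T_1$ with horizontal boundary $\Sigma \cup \Sigma'$.

\begin{claim}
The surface $\Sigma$ is not an annulus.
\end{claim}

If it is, then $\Sigma'$ is an isotopic annulus. Choose segments $s \subset F$ and $s' \subset F'$ of $\Theta_0$ that cross infinitely often. They lift to spanning geodesics of the annular cover. Orient these from one end to the other. Then they pass through their crossings in the same order, and all crossings have the same sign. The involution $\theta$ preserves the order and reverses the sign. So the relative twisting of $\theta s$ and $\theta s'$ is infinite and opposite to that of $s$ and $s'$. But the lifts of $F$ are disjoint from each other, as are those of $F'$, so the two relative twistings differ by a bounded amount. This proves the claim.

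Hence the annulus in $S$ between $b$ and $\theta b$ has interior disjoint from $\Sigma \cup \Sigma'$. So $S$ is the union of $\Sigma$, $\Sigma'$ and these annuli. Thus $\sigma$ is a multicurve, and each of its complementary components contains $\Sigma$ or $\Sigma'$. Since $g \geq 3$, neither is a pair of pants. By symmetry it remains to show that $\Sigma$ is a hole.

The vertical boundary of $T_1$ is incompressible. So each component of $V - T_1$ is irreducible, with free fundamental group and toral boundary, and is therefore a solid torus. Thus $\pi_1(V)$ is obtained from the fundamental group of the base of $T_1$ by adjoining roots to boundary elements. In particular $\Sigma'$ is incompressible. Also, since the adjoined vertex groups are abelian, loops in the base that are homotopic in $V$ are homotopic in the base.

A curve missing $\Sigma$ is isotopic into $\Sigma'$, and is peripheral there if $\Sigma' = \Sigma$. So it is not a meridian. Two such curves that are homotopic in $V$ have homotopic images in the base, and so are isotopic in $S$. Hence no annular pair misses $\Sigma$, and (3) holds.
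\end{proof}

\subsection{Stabilizers of holes}
The next statement concerns a single hole.

\begin{lemma}\label{Lem:Kernel}
Suppose that $X$ is a hole. Then only finitely many elements of $\calH$ preserve $X$ and act trivially on $\calC(X)$.
\end{lemma}

\begin{proof}
Let $\sigma$ consist of $\bdy X$ and finitely many curves filling $X$. The elements in question preserve $\sigma$. Call a meridian \emph{irreducible} if no boundary compression splits it into two meridians satisfying~\eqref{Eqn:Split}. Every meridian crosses $\sigma$, so repeated splitting ends. Thus there are irreducible meridians $F_1, \ldots, F_r$ that normally generate the kernel of $\pi_1(S) \to \pi_1(V)$.

Compress the subsurface filled by the $F_i$ as far as possible. The compressing curves normally generate the same kernel, so they form a disk system. Hence any curve disjoint from all of the $F_i$ is a meridian. It follows that $\sigma$ and the $F_i$ together fill $S$.

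Suppose that there is an infinite sequence of distinct elements $h_n \in \calH$ preserving $\sigma$. After passing to a subsequence, $\iota(F_i, h_n F_j)$ tends to infinity for some $i$ and $j$. Both meridians are irreducible, so the pair is clean. The first two conclusions of Lemma~\ref{Lem:Bundle} fail because $X$ is a hole. The third fails because $\sigma$ is not a multicurve. This is a contradiction.
\end{proof}

\section{Reduction to a subsurface}\label{Sec:Reduction}

We continue to work with sequences. The argument of this section is used twice, so we isolate its hypotheses. Fix a set $\calS$ of meridians and an equivalence relation $\approx$ on $\calS$ satisfying the following.
\begin{enumerate}
\item[(R1)] A meridian that is a polygon in two members of $\calS$ is in $\calS$.
\item[(R2)] Disjoint members of $\calS$ are equivalent.
\item[(R3)] If an annular pair is polygonal in two members of $\calS$, then all members of $\calS$ disjoint from it are equivalent.
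\end{enumerate}
By Lemma~\ref{Lem:Bicorn}, members with finite intersection are equivalent.

A domain $Y$ is \emph{infinite} for a pair $F, F'$ if both cut $Y$ and $d_Y(F,F')$ is infinite. A pair is \emph{derived} from $F, F'$ if it is reached in finitely many steps, each replacing one or both meridians by bicorn meridians of the current pair. Derived pairs stay in $\calS$. They have finite intersection with any curve that had finite intersection with both $F$ and $F'$. By Lemma~\ref{Lem:Hull} they have no new infinite domains.

\begin{proposition}\label{Prop:Reduce}
Suppose that $F \not\approx F'$. Suppose that $U$ is a non-annular domain that is not infinite for this pair, and that $\bdy U$ has finite intersection with both meridians. Then there is a non-peripheral curve $e \subset U$ and a derived pair $G \not\approx G'$ so that either
\begin{enumerate}
\item[(A)] $G$ and $G'$ lie in a single component of $S - (\bdy U \cup e)$, or
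\item[(B)] there is a hole $\Sigma \subset U - e$ whose boundary has finite intersection with $G$ and $G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find an inequivalent derived pair having finite intersection with some $e$.

Consider the infinite domains nested in $U$. Only finitely many of these have the greatest complexity. Indeed, by Theorem~\ref{Thm:MM}(2) each one misses a vertex of a geodesic of finite length in $\calC(U)$. So it is nested in one of finitely many smaller domains. Repeat this in each of the smaller domains that is not infinite.

Replace $F, F'$ by an inequivalent derived pair that minimizes first this greatest complexity, and then the number of infinite domains attaining it. Having no infinite domain nested in $U$ counts as least.

Suppose that none remains. If neither meridian cuts $U$ then any $e$ will do. If $F$ cuts $U$, take $e \in \pi_U(F)$. A domain cut by $e$ is either cut by $\bdy U$, or is nested in $U$ and cut by $F$. In both cases the projection distances from $e$ to $F$ and to $F'$ are finite, where defined. By Theorem~\ref{Thm:MM}(1) the curve $e$ has finite intersection with both.

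Suppose instead that $W \subset U$ is an infinite domain of greatest complexity. Take the path from $F$ to $F'$ given by Lemma~\ref{Lem:Bicorn}. Let $B$ be the first vertex that misses $W$ or has $d_W(F,B) \geq M_1$. Let $B'$ be the last vertex that misses $W$ or has $d_W(B',F') \geq M_1$. Then $W$ is not infinite for $F, B$ or for $B', F'$. By minimality $F \approx B$ and $B' \approx F'$, so $B \not\approx B'$. By Lemma~\ref{Lem:Short} both $B$ and $B'$ meet $\bdy W$ at most four times. Let $e$ be a component of $\bdy W$ that is non-peripheral in $U$.

Now set $\sigma = \bdy U \cup e$. We have an inequivalent pair with finite intersection with $\sigma$. Suppose that exactly one of the two crosses $\sigma$, or that both do and the pair is not clean. By~\eqref{Eqn:Split} we may replace one of them by a disjoint bicorn that crosses $\sigma$ fewer times. The pair remains inequivalent, by (R2). After finitely many steps both meridians are disjoint from $\sigma$, or the pair is clean.

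In the first case (A) holds, since inequivalent meridians intersect. In the second case apply Lemma~\ref{Lem:Bundle}. Either of its first two conclusions would make the meridians equivalent. The third gives (B).
\end{proof}

\begin{corollary}\label{Cor:NonHole}
Suppose that $F \not\approx F'$ and that no hole is infinite for this pair. Then some inequivalent derived pair lies in a non-annular domain that is not a hole.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{Prop:Reduce} to the hole $U = S$. In case (A) the component lies in $U$, because meridians cut $U$. If it is not a hole then we are done. Otherwise, and also in case (B), we have a hole of smaller complexity to which the proposition applies. This cannot go on forever.
\end{proof}

Our first use of this is a statement about ordinary meridians.

\begin{corollary}\label{Cor:Unique}
For every $K$ there is an $R$ with the following property. If $d_X(F,F') \leq K$ for every hole $X$ then $d_\calE(F,F') \leq R$.
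\end{corollary}

\begin{proof}
Suppose not, and take a sequence of counterexamples. Let $\calS$ consist of all meridians, and let $\approx$ mean finite distance in $\calE$. Meridians lying in a domain that is not a hole are at distance at most two. This contradicts Corollary~\ref{Cor:NonHole}.
\end{proof}

\section{Progress implies Morse}

\begin{theorem}\label{Thm:If}
For every $\lambda$ there is an $M$ with the following property. Suppose that $\gamma$ is an edge path in $\calH$ whose image in $\calE$ is a $\lambda$--quasi-geodesic. Then $\gamma$ is an $M$--Morse quasi-geodesic.
\end{theorem}

\begin{proof}
The orbit map is Lipschitz, so $\gamma$ is a quasi-geodesic. For $u \in \calH$ let $\rho(u)$ be a parameter $s$ minimizing $d_\calE(uD_0, \gamma(s)D_0)$. By hyperbolicity $\rho$ is coarsely Lipschitz. Also $|\rho(\gamma(s)) - s|$ is bounded.

\begin{claim}
There is a constant $L_0$ so that, for every $n$, there is a $K$ with the following property. If $d(u,v) \leq n$ and $|\rho(u) - \rho(v)| \geq L_0$ then $d(u, \gamma) \leq K$.
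\end{claim}

Choose $s$ and $s' = s + \lfloor L_0/4 \rfloor$ in the middle third of the interval between $\rho(u)$ and $\rho(v)$. If $L_0$ is large then, by Proposition~\ref{Prop:Hyp}, the surgery path from $uD_0$ to $vD_0$ passes close in $\calE$ to $\gamma(s)D_0$ and to $\gamma(s')D_0$. So in any hole $X$ the projections of $\gamma(s)$ and $\gamma(s')$ lie within $R$ of a geodesic from $\pi_X(u)$ to $\pi_X(v)$. Here $R$ depends only on $\lambda$.

The action of $\Mod(X)$ on $\calC(X)$ is acylindrical~\cite{Bowditch08}; for the Farey graph this is elementary. So there is an $R'$ so that only finitely many mapping classes of $X$ move each of two given points, at least $R'$ apart, by at most $2R$. By Corollary~\ref{Cor:Unique} we may fix $L_0$ so large that, for some hole $X$, the projections of $\gamma(s)$ and $\gamma(s')$ are at least $R' + 2R + M_0$ apart. Then $d_X(u,v) \geq M_0$ as well.

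Record the elements $\gamma(s)^{-1}\gamma(s')$ and $u^{-1}v$, and the holes $\gamma(s)^{-1}X$ and $u^{-1}X$. Also record the two vertices, on a fixed geodesic in $\calC(u^{-1}X)$, that are close to the projections of $u^{-1}\gamma(s)$ and $u^{-1}\gamma(s')$. By Theorem~\ref{Thm:MM}(2) there are finitely many possible records, given $n$ and $\lambda$. Set $h = \gamma(s)^{-1}u$. If $h$ and $h'$ come with the same record then $h'h^{-1}$ preserves the hole $\gamma(s)^{-1}X$ and moves the two projections by at most $2R$. By Lemma~\ref{Lem:Kernel} there are finitely many such elements. So $h$ lies in a finite set, and the claim is proved.

Now fix a quasi-geodesic with endpoints on $\gamma$. We may assume that it is an edge path. Consider a maximal subpath, of length $\ell$, outside of the $K$--neighborhood of $\gamma$. By the claim $\rho$ changes by at most $L_0(\ell/n + 1)$ along it. So its endpoints are at distance at most $L_0 \ell/n + C$, where $C$ depends only on $K$, $L_0$ and $\lambda$. Choose $n$ large compared to $L_0$ and the quasi-geodesic constant. Then $\ell$ is bounded, as required.
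\end{proof}

\section{Morse implies progress}\label{Sec:Progress}

Fix $M$. The heart of the matter is the following extension of Lemma~\ref{Lem:Coset}.

\begin{theorem}\label{Thm:Key}
For all $R$ and $\epsilon > 0$ there is a constant $C$ with the following property. Suppose that $\gamma$ is an $M$--Morse geodesic, that $d_\calE(F,F') \leq R$, and that $q \in P(F)$ and $q' \in P(F')$. Then
\[
\delta_\gamma(q,q') \leq \epsilon \, d(q,q') + C.
\]
\end{theorem}

\subsection{Nearby meridians}
We work with sequences. Fix an $M$--Morse geodesic $\gamma$ and set $\delta = \delta_\gamma$. A \emph{scale} is a point $x \in \calH$ together with an infinite number $L$. A point $u$ is \emph{nearby} if $d(x,u) = O(L)$. A meridian $F$ is nearby if $P(F)$ has a nearby point. An annular pair $a$ is nearby if $t_a x$ is a nearby point.

Let $\calS$ be the set of nearby meridians. Write $F \approx F'$ if $\delta(u,v) = o(L)$ for nearby points $u \in P(F)$ and $v \in P(F')$. By Lemma~\ref{Lem:Coset}, the limit of $\delta(u,v)/L$ does not depend on the choice of $u$ and $v$.

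Properties (R1) and (R2) follow from the first two parts of Theorem~\ref{Thm:Near}. Property (R3) follows from the third part and the next lemma.

\begin{lemma}\label{Lem:Annulus}
Suppose that nearby meridians $D$ and $D'$ are disjoint from a nearby annular pair $a$. Then $D \approx D'$.
\end{lemma}

\begin{proof}
Suppose not. Call a geodesic from a nearby point of $P(D)$ to a nearby point of $P(D')$ a \emph{bridge}. Let $\lambda$ be the infimum of $\lim_\omega |Q|/L$ over all bridges $Q$. The $\delta$--length of any bridge is at least a fixed multiple of $L$. Since $\phi$ tends to zero, there are constants $c, K > 0$ so that any bridge of length at most $(\lambda + 1)L$ has at least $cL$ edges within $K$ of $\gamma$. So such a bridge has a subsegment of length $cL$ that synchronously $K_1$--fellow-travels $\gamma$, for a constant $K_1$. We may assume that $c \leq 1$.

Set $\eta = c/100$. Fix a bridge $Q$, from $u$ to $v$, of length at most $(\lambda + \eta)L$. We will find a much shorter one.

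Write $t = t_a$. It preserves $P(D)$ and $P(D')$. So $t^n Q$ is a bridge for each constant $n$. Thus there are $r_n$, $s_n$ and a sign so that
\[
d\big(t^n Q(r_n + j), \gamma(s_n \pm j)\big) \leq K_1 \quad \mbox{for } 0 \leq j \leq cL.
\]
Since $\delta(u, t^n u) = o(L)$, Lemma~\ref{Lem:Weight} bounds $|s_n - s_0|/L$ independently of $n$. By the pigeonhole principle there are $n \neq n'$, with the same sign, so that $|r_n - r_{n'}|$ and $|s_n - s_{n'}|$ are at most $\eta L$. Set $h = t^{n' - n}$ and $K_2 = 2K_1$. Then there is a $p$, with $|p| \leq 2\eta L$, so that
\begin{equation}\label{Eqn:Shift}
d\big(hQ(r), Q(r+p)\big) \leq K_2
\end{equation}
for all $r$ in an interval of length $3cL/4$. On this interval $Q$ is Morse.

Suppose that $p$ is finite. Then each constant power $h^m$ has finite displacement along this interval. So, on a subinterval of length $cL/2$, it satisfies~\eqref{Eqn:Shift} with a finite shift $p_m$ and with a new constant $K_2$ that is independent of $m$. Since $h$ has infinite order the $p_m$ are unbounded. Thus, whether or not $p$ is finite, after replacing $h$ by a power we may assume that $4K_2 \leq p \leq 2\eta L$ and that~\eqref{Eqn:Shift} holds on an interval $[r, r + cL/2]$.

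Choose $j$ with $cL/8 \leq jp \leq cL/4$. Then
\[
d\big(h^j Q(r), Q(r + jp)\big) \leq jK_2 \leq jp/4.
\]
Follow $h^j Q$ as far as $h^j Q(r)$, cross to $Q(r+jp)$, and continue along $Q$. We find that
\[
d(h^j u, v) \leq |Q| - 3jp/4 \leq (\lambda + \eta - 3c/32)L.
\]
But $h^j u \in P(D)$, so this contradicts the definition of $\lambda$.
\end{proof}

\subsection{Changing scale}
We now deal with the domains that are not holes. Note that the meridian or annular pair missing such a domain need not be nearby.

\begin{proposition}\label{Prop:Scale}
Fix any scale. Suppose that nearby meridians $F$ and $F'$ lie in a non-annular domain $U$ that is not a hole. Then $F \approx F'$.
\end{proposition}

\begin{proof}
Among counterexamples at all scales, choose one with $\xi(U)$ least. By (R2) and Lemma~\ref{Lem:Annulus},
\begin{equation}\label{Eqn:Cut}
\mbox{every nearby meridian or annular pair cuts $U$.}
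\end{equation}

Let $z(0), \ldots, z(N)$ be a geodesic from a nearby point $q \in P(F)$ to a nearby point $q' \in P(F')$. Then $N$ is comparable to $L$, and $\delta(q,q') \geq cN$ for some constant $c > 0$. Each meridian $D(t) = z(t)D_0$ cuts $U$, and $d_U(D(t), D(t+1))$ is bounded. Fix $M_2 = M_0 + 2M_1 + 3$. Set $t_0 = 0$, and let $t_{i+1}$ be the first time after $t_i$ with $d_U(D(t_i), D(t_{i+1})) \geq M_2$. This gives $t_0 < \cdots < t_m \leq N$.

\begin{claim}
Every difference $t_{i+1} - t_i$ is infinite.
\end{claim}

If not, then by Theorem~\ref{Thm:MM}(2) the domain $z(t_i)^{-1}U$ is constant. As it is not a hole, it is missed by a constant meridian or annular pair. The image of this under $z(t_i)$ is nearby and misses $U$. This contradicts~\eqref{Eqn:Cut} and proves the claim.

For $0 \leq i < m$, consider the path from $D(t_i)$ to $D(t_{i+1})$ given by Lemma~\ref{Lem:Bicorn}. Its vertices are nearby, so they all cut $U$. Let $G_i$ be the first vertex with $d_U(D(t_i), G_i) \geq M_1$. Then $d_U(D(t_i), G_i) \leq M_1 + 3$, and Lemma~\ref{Lem:Short} gives $\iota(G_i, \bdy U) \leq 4$. By Theorem~\ref{Thm:Near} there is a point $q_i \in P(G_i)$ with
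\[
d(z(t_i), q_i) \leq C(t_{i+1} - t_i),
\]
where $C$ is a constant independent of $i$.

Set $G_{-1} = F$, $q_{-1} = q$ and $t_{-1} = 0$. Likewise set $G_m = F'$, $q_m = q'$ and $t_{m+1} = N$. For $0 \leq i \leq m$ define $\ell_i = t_{i+1} - t_{i-1}$. The $\ell_i$ have sum at most $2N$. So there is an $i$ with $\ell_i > 0$ and
\[
\delta(q_{i-1}, q_i) \geq c \, \ell_i/2.
\]
By the claim $\ell_i$ is infinite; when $m = 0$ it equals $N$. Thus, at the scale given by $z(t_i)$ and $\ell_i$, the meridians $G_{i-1}$ and $G_i$ are nearby and inequivalent. They have finite intersection with $\bdy U$, and $d_U(G_{i-1}, G_i)$ is finite.

Apply Proposition~\ref{Prop:Reduce} at the new scale. Case (B) is impossible, since a domain containing a hole is a hole. So we obtain inequivalent meridians in a single component $U'$ of $S - (\bdy U \cup e)$. They are also nearby at the original scale. So~\eqref{Eqn:Cut} implies that $U' \subset U$. Thus $U'$ is not a hole and $\xi(U') < \xi(U)$. This contradicts the choice of $U$.
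\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Key}]
Suppose not, and take a sequence of counterexamples with $C$ tending to infinity. Since $\delta \leq \phi(0)\,d$, the number $L = d(q,q')$ is infinite. At the scale given by $q$ and $L$, the meridians $F$ and $F'$ are nearby and inequivalent. As $d_\calE(F,F') \leq R$, no hole is infinite for this pair. Now Corollary~\ref{Cor:NonHole} contradicts Proposition~\ref{Prop:Scale}.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Morse}]
One direction is Theorem~\ref{Thm:If}. For the other it suffices to prove the following. If $\gamma$ is an $M$--Morse geodesic of length $N$, and the images of its endpoints are at distance $n$ in $\calE$, then $N \lesssim n$. Here and below the constants depend only on $M$.

Write $D(t) = \gamma(t)D_0$. Fix a geodesic $\alpha \colon [0,n] \to \calE$ from $D(0)$ to $D(N)$, and a large even constant $K$. Let $m = \lfloor n/K \rfloor$. For $0 \leq i \leq m$ let $t_i$ be the first time that a closest point of $\alpha$ to $D(t)$ has parameter at least $iK$.

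By hyperbolicity and Proposition~\ref{Prop:Hyp}, for $i < m$ the surgery path from $D(t_i)$ to $D(t_{i+1})$ has a vertex $G_i$ at bounded distance from $\alpha(iK + K/2)$. By Theorem~\ref{Thm:Near} there is a point $q_i \in P(G_i)$ with $d(\gamma(t_i), q_i) \leq C_1 (t_{i+1} - t_i)$. Set $q_{-1} = \gamma(0)$ and $G_{-1} = D(0)$. Likewise set $q_m = \gamma(N)$ and $G_m = D(N)$.

Consecutive $G_i$ are at bounded distance in $\calE$, and $\sum d(q_{i-1}, q_i) \leq C_2 N$ for a constant $C_2$. Apply Lemma~\ref{Lem:Weight}, and then Theorem~\ref{Thm:Key} with $\epsilon = 1/(2C_2)$, to find
\[
N \leq \delta(\gamma(0), \gamma(N)) \leq \sum_{i=0}^m \delta(q_{i-1}, q_i) \leq \frac{N}{2} + C(m+1).
\]
Thus $N \lesssim n$, as desired.
\end{proof}

\section{Stable subgroups}

\begin{proof}[Proof of Theorem~\ref{Thm:Stable}]
Suppose that $\Gamma < \calH$ is stable. It is undistorted, and its points are joined by uniformly Morse geodesics. By Theorem~\ref{Thm:Morse} the orbit map to $\calE$ is a quasi-isometric embedding.

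Conversely, suppose that the orbit map is a quasi-isometric embedding. Then $\Gamma$ is undistorted in $\calH$. Its geodesics give edge paths in $\calH$ whose images in $\calE$ are uniform quasi-geodesics. By Theorem~\ref{Thm:Morse} these paths are uniformly Morse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Local}]
Fix $M$ and $\lambda$. Suppose that every subpath of $\gamma$ of length at most $B$ is an $M$--Morse $\lambda$--quasi-geodesic. By Theorem~\ref{Thm:Morse} the image of $\gamma$ is a $B$--local quasi-geodesic in $\calE$, with constants independent of $B$. Since $\calE$ is hyperbolic, for large $B$ it is a uniform quasi-geodesic. By Theorem~\ref{Thm:Morse} again, $\gamma$ is a uniformly Morse quasi-geodesic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Undistorted}]
The distance estimate for the disk graph~\cite{MS} bounds $d_\calD$ by a sum of large projection distances. So, by Theorem~\ref{Thm:MM}(3), for all $x, y \in \calH$ we have
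\[
d_\calE(xD_0, yD_0) \leq d_\calD(xD_0, yD_0) \lesssim d_{\Mod}(x,y) \lesssim d(x,y).
\]
Theorem~\ref{Thm:Stable} now implies that stable subgroups of $\calH$ are undistorted in $\Mod(S)$. An undistorted, purely pseudo-Anosov subgroup is convex cocompact by the theorem of Bestvina, Bromberg, Kent and Leininger~\cite{BBKL}.

Conversely, a convex cocompact subgroup quasi-isometrically embeds in $\calC(S)$. The natural map $\calE \to \calC(S)$ is Lipschitz, so the subgroup quasi-isometrically embeds in $\calE$ as well.
\end{proof}

\end{document}
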